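\documentclass[reqno]{amsart}

\usepackage{amssymb,mathtools,mathrsfs,a4wide,enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\hypersetup{hidelinks}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\Lt}{\widetilde{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\essinf}{ess\,inf}
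\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Sharp bounds for the logarithmic forward map of EIT]{Sharp bounds for the logarithmic forward map of electrical impedance tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L(\kappa)$ be the logarithm of the Neumann-to-Dirichlet map for the conductivity $\e^\kappa$ in a bounded Lipschitz domain. Garde, Hyv\"onen and Kuutela proved that $L$ has a locally Lipschitz derivative with values in the bounded operators on $L^2$, and posed the problem of finding good bounds for the second derivative. We show that the first and second derivatives have norm exactly one, for every log-conductivity, every domain and every dimension $d\geq2$. We also compute the exact worst-case size of the Taylor terms and remainders of all orders. In particular, the largest linearization error for $\|\eta\|_{L^\infty}\leq a$ is $\log(a^{-1}\sinh a)+a\coth a-1\leq a^2/2$, and no pointwise change of parameter improves the leading term. Finally, $L-L(0)$ is holomorphic in a complex tube, with values in the bounded operators on $H^r$ for all $|r|\leq\frac12$, and this range of indices is optimal.
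\end{abstract}

\maketitle

{\narrower\noindent Keywords: Neumann-to-Dirichlet map, operator logarithm, linearization error, laminates, electrical impedance tomography.\par\smallskip\noindent
2020 Mathematics Subject Classification: 35R30, 35J25, 35B27, 46G20, 47A60.\par}

\section{Introduction}

In {\em electrical impedance tomography} (EIT), one tries to recover the coefficient $\sigma$ of the equation
\[
\nabla\cdot(\sigma\nabla u)=0\qquad\text{in }\Omega\subset\R^d,\quad d\geq 2,
\]
from currents and voltages measured on $\partial\Omega$. The idealized data form the {\em Neumann-to-Dirichlet} (ND) map $\Lambda(\sigma)$; see \cite{Borcea02,Uhlmann09} for background. Many reconstruction methods replace the forward map by its linearization, and the resulting error depends on the coordinates chosen for the unknown and for the data \cite{Hyvonen18,Winkler19}.

Hyv\"onen and Mustonen \cite{Hyvonen18} proposed to take logarithms of both, which leads to the {\em completely logarithmic forward map} $L(\kappa)=\log\Lambda(\e^\kappa)$. In their numerical tests it usually gave the smallest linearization errors. Garde, Hyv\"onen and Kuutela \cite[Theorem~2.2 and Corollary~2.3]{GHK} then proved that $L$ is Fr\'echet differentiable, that its differences and its derivative are bounded operators on the mean-free space $L^2_\diamond(\partial\Omega)$, and that
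\begin{equation}\label{eq:GHK}
\|DL(\kappa_2;\,\cdot\,)-DL(\kappa_1;\,\cdot\,)\|\leq C(\Omega,R)\,\|\e^{\kappa_2}-\e^{\kappa_1}\|_{L^\infty(\Omega)}\qquad\text{if }\|\kappa_j\|_{L^\infty(\Omega)}<R,
\end{equation}
with an unspecified constant. They left open the problem of finding favorable bounds for the second derivative, and remarked that some other transformation might do better than the logarithm. The standard map $\sigma\mapsto\Lambda(\sigma)$ is known to be analytic \cite{GHK,Garde22}, but we know of no later improvement of \eqref{eq:GHK}.

Here we solve this problem with optimal constants. The right-hand side of \eqref{eq:GHK} can be replaced by $\|\kappa_2-\kappa_1\|_{L^\infty(\Omega)}$, without any restriction on $\kappa_1$ and $\kappa_2$. More generally, a single formula gives the worst-case size of every Taylor term, Taylor remainder and finite difference of $L$ along a line. It is an equality at every base point, and its value depends on neither the base point, the domain, nor the dimension. We further show that the logarithmic linearization is optimal to leading order in a wide class of approximate models, that $L-L(0)$ has a holomorphic extension, and that $L^2_\diamond(\partial\Omega)$ can be replaced by $H^r_\diamond(\partial\Omega)$ precisely for $|r|\leq\frac12$.

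Several ideas are borrowed. The treatment of the logarithm by an integral of resolvents, and the scalar integral that controls it, come from \cite[Lemma~3.2]{GHK}. The Herglotz property of effective conductivities is due to Bergman and Milton \cite{Bergman78,Milton81}; see also \cite{Golden83}, and \cite{Milton16} for boundary maps. Logarithms of Herglotz functions are described by the exponential representation of Aronszajn and Donoghue \cite{Aronszajn56}, which is applied to Dirichlet-to-Neumann maps, as functions of the spectral parameter, in \cite{Behrndt18}. Our extremal perturbations are the two-scale laminates of the theory of composites \cite{Milton81}, \cite[Section~2]{Milton17}, bent so as to follow a given current. The endpoints $r=\pm\frac12$ rest on a small gain of weighted integrability, in the spirit of \cite{Meyers63,Barton16}, and the counterexample beyond them uses Kellogg's singular solution \cite{Kellogg74}.

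The results are stated in Section~\ref{sec:setting}. Section~\ref{sec:holo} constructs the holomorphic extension and computes its derivatives. Section~\ref{sec:lines} describes the possible behavior of $L$ along a line, and Section~\ref{sec:proofs} assembles the proofs. Two appendices contain auxiliary material on holomorphic functions in a strip and on an extension operator.

\subsection{Notation and terminology}

Throughout, $\Omega\subset\R^d$, $d\geq2$, is a bounded Lipschitz domain. The space $L^\infty(\Omega)$ is real, $L^\infty_\C(\Omega)$ is its complexification, and $\|\cdot\|_\infty$ is their norm. Other function spaces are complex. We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\partial\Omega)$, linear in the first argument, and for the dual pairings that extend it. For $|r|\leq1$, the mean-free subspace of $H^r(\partial\Omega)$ is denoted by $H^r_\diamond$, and $L^2_\diamond:=H^0_\diamond$.

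The bounded linear operators from $Y$ to $Z$ form the space $\LL(Y,Z)$, and $\LL(Y):=\LL(Y,Y)$. An operator on $L^2_\diamond$ is said to belong to $\LL(H^r_\diamond)$ if it restricts ($r\geq0$) or extends ($r<0$) to a bounded operator on that space. An unlabeled norm of a boundary function or boundary operator is that of $L^2_\diamond$ or $\LL(L^2_\diamond)$. A star denotes the Hilbert space adjoint, and bounded functions are identified with the corresponding multiplication operators.

\section{The setting and main results}\label{sec:setting}

We first write the ND map in a factorized form and then state the results.

\subsection{Neumann-to-Dirichlet operator and its logarithm}

Let $X$ be the space of those $u\in H^1(\Omega)$ whose trace $\gamma u$ is mean-free, with the inner product $(u,v)_X=\int_\Omega\nabla u\cdot\nabla\overline v\dd x$. We view $\gamma$ as an operator $X\to L^2_\diamond$, with range $H^{1/2}_\diamond$, and $\nabla$ as an isometry $X\to L^2(\Omega)^d$. Put
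\[
B_\kappa:=\nabla^*\e^\kappa\nabla\in\LL(X),\qquad\kappa\in L^\infty_\C(\Omega).
\]
For real $\kappa$, the weak form of the Neumann problem with conductivity $\e^\kappa$ and current $f\in L^2_\diamond$ is $B_\kappa u=\gamma^*f$. Hence
\begin{equation}\label{eq:ND}
\Lambda(\e^\kappa)=\gamma B_\kappa^{-1}\gamma^*.
\end{equation}
This operator is compact, positive and injective on $L^2_\diamond$, and it has an orthonormal basis of real eigenfunctions. The domain of $\Lambda(\e^\kappa)^{-1/2}$ is $H^{1/2}_\diamond$, and Dirichlet's principle reads
\begin{equation}\label{eq:dirichlet}
\|\Lambda(\e^\kappa)^{-1/2}h\|^2=\min\Big\{\int_\Omega\e^\kappa|\nabla u|^2\dd x\ \Big|\ u\in X,\ \gamma u=h\Big\}.
\end{equation}

Let $S:=\Lambda(1)^{-1}$. By the theorem of Ne\v{c}as \cite[Theorem~4.24]{McLean00}, a harmonic function in $H^1(\Omega)$ has its trace in $H^1(\partial\Omega)$ if and only if its normal derivative is in $L^2(\partial\Omega)$. Thus the domain of $S$ is $H^1_\diamond$. By interpolation and duality,
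\[
\|f\|_r:=\|S^rf\|,\qquad |r|\leq1,
\]
is an equivalent norm on $H^r_\diamond$, and we use it from now on.

\begin{definition}[\cite{Hyvonen18}]
For $\kappa\in L^\infty(\Omega)$, let $L(\kappa):=\log\Lambda(\e^\kappa)$ be the unbounded self-adjoint operator on $L^2_\diamond$ given by the spectral theorem.
\end{definition}

The space $H^{1/2}_\diamond$ lies in the domain of $L(\kappa)$ and contains its eigenfunctions, so it is a core for every $L(\kappa)$. We denote the bounded extension of $L(\kappa)-L(0)$ by $\Lt(\kappa)$; its existence was shown in \cite{GHK} and is recovered below. Differences and derivatives of $L$ are understood as those of $\Lt$.

\subsection{The main results}

The first theorem concerns regularity. It involves the tube
\[
\mathcal T:=\big\{\kappa\in L^\infty_\C(\Omega)\ \big|\ \esssup\im\kappa-\essinf\im\kappa<\pi\big\}.
\]

\begin{theorem}\label{thm:holo}
\begin{enumerate}[(i)]
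\item The map $\Lt$ extends to a holomorphic map $\mathcal T\to\LL(H^r_\diamond)$ for every $|r|\leq\frac12$.
\item If $\Omega=(-1,1)^{d-1}\times(0,1)$ and $\frac12<|r|\leq1$, there is $\kappa\in L^\infty(\Omega)$ with $\Lt(\kappa)\notin\LL(H^r_\diamond)$.
\end{enumerate}
\end{theorem}

To state the quantitative result, call $\ell$ a {\em difference functional} if
\[
\ell[F]=\sum_{j=1}^m a_jF^{(k_j)}(t_j),\qquad a_j,t_j\in\R,\quad k_j\in\N\cup\{0\},
\]
and $\ell$ vanishes on constant functions. Derivatives, Taylor remainders and interpolation errors are all of this form.

\begin{theorem}\label{thm:exact}
For every $\kappa\in L^\infty(\Omega)$ and every difference functional $\ell$,
\begin{equation}\label{eq:exact}
\sup_{\eta\in L^\infty(\Omega),\ \|\eta\|_\infty\leq1}\big\|\ell\big[t\mapsto\Lt(\kappa+t\eta)\big]\big\|=\frac12\int_\R\big|\ell\big[t\mapsto\tanh(t-x)\big]\big|\dd x.
\end{equation}
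The supremum is unchanged if $\eta$ is required to take only the values $\pm1$.
\end{theorem}

\begin{corollary}\label{cor:exact}
For all $\kappa\in L^\infty(\Omega)$, $a>0$ and $k\in\N$, with suprema over real $\eta$,
\begin{align}
\sup_{\|\eta\|_\infty\leq a}\|L(\kappa+\eta)-L(\kappa)\|&=a,\label{eq:lip}\\
\sup_{\|\eta\|_\infty\leq a}\|L(\kappa+\eta)-L(\kappa)-DL(\kappa;\eta)\|&=\omega(a):=\log\frac{\sinh a}{a}+a\coth a-1\leq\frac{a^2}2,\label{eq:lin}\\
\sup_{\|\eta\|_\infty\leq1}\|D^kL(\kappa;\eta,\dots,\eta)\|&=c_k:=\frac12\int_\R|\tanh^{(k)}(x)|\dd x.\label{eq:ck}
\end{align}
\end{corollary}

The first values are $c_1=c_2=1$, $c_3=8/(3\sqrt3)$ and $c_4=10/3$. The number $\e^{\omega(a)}$ is Specht's ratio \cite{Specht60} for the contrast $\e^{2a}$. Since $L(\kappa+c)=L(\kappa)-cI$ for constants $c$, the linearization error is at most $\frac18(\esssup\eta-\essinf\eta)^2$. Note that \eqref{eq:lip} alone also follows from the monotonicity of $\Lambda$ and the operator monotonicity of the logarithm.

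Next we allow different directions in the different arguments. Let $\|D^kL(\kappa)\|$ be the norm of the $k$-linear map $L^\infty(\Omega)^k\to\LL(L^2_\diamond)$. The Euler numbers $E_k$ are defined by $\sec t+\tan t=\sum_{k\geq0}E_kt^k/k!$, so that $E_1,E_2,E_3,E_4=1,1,2,5$.

\begin{theorem}\label{thm:multi}
For all $\kappa\in L^\infty(\Omega)$ and $k\in\N$, we have $c_k\leq\|D^kL(\kappa)\|\leq E_k$. In particular,
\[
\|DL(\kappa)\|=\|D^2L(\kappa)\|=1\qquad\text{and}\qquad\|DL(\kappa_2)-DL(\kappa_1)\|\leq\|\kappa_2-\kappa_1\|_\infty
\]
for all $\kappa,\kappa_1,\kappa_2\in L^\infty(\Omega)$. The Taylor series of $\Lt$ at any real $\kappa$ converges to $\Lt(\kappa+\eta)$ in $\LL(L^2_\diamond)$ uniformly for $\|\eta\|_\infty\leq a$ if $a<\pi/2$. It does not converge uniformly on this ball if $a>\pi/2$.
\end{theorem}

The last result limits what can be gained from other coordinates.

\begin{theorem}\label{thm:minimax}
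Let $\kappa\in L^\infty(\Omega)$ and let $\phi$ be a real normalized eigenfunction of $\Lambda(\e^\kappa)$. If $q\colon\R\to\R$ is continuous and $\mathcal M\colon L^\infty(\Omega)\to\R$ is sequentially weak-$*$ continuous, then
\[
\sup_{\|\eta\|_\infty\leq a}\big|\langle L(\kappa+\eta)\phi,\phi\rangle-\mathcal M\big(q\circ(\kappa+\eta)\big)\big|\geq\log\cosh a,\qquad a>0.
\]
\end{theorem}

Here $q$ is the parametrization of the unknown and $\mathcal M$ is an approximate model. A matrix element of the linearized ND map is the integral of the perturbation against an $L^1$ function. The theorem therefore covers every prediction computed continuously from finitely many linearized measurements, in any pointwise parametrization. By \eqref{eq:DL} below, it also covers the linearization of $L$. As $\omega(a)$ and $\log\cosh a$ both equal $a^2/2+O(a^4)$, the logarithmic linearization is optimal in this class up to terms of order four.

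\begin{example}
Suppose the conductivity differs from the background by at most a factor of two, so that $a=\log2$. The worst error of the linearization of $L$ is then $\omega(a)\approx0.234$, in any domain and for any background. No model covered by Theorem~\ref{thm:minimax} has a worst error below $\log\frac54\approx0.223$.
\end{example}

\section{Holomorphic extension and its derivatives}\label{sec:holo}

We define the relative logarithm for a class of operators on $X$ that is larger than the family $B_\kappa$. The additional freedom is what gives access to the endpoints $r=\pm\frac12$.

\subsection{Definition and basic properties}\label{sec:def}

Let $\mathcal B$ be the open set of those $B\in\LL(X)$ for which there are $|\theta|<\pi/2$ and $c>0$ such that $\re(\e^{-\ii\theta}(Bu,u)_X)\geq c\|u\|_X^2$ for all $u\in X$. For $B\in\mathcal B$ and $s\geq0$, define
\[
K_s(B):=(B+s\gamma^*\gamma)^{-1},\qquad G_s(B):=\gamma K_s(B)\gamma^*.
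\]
Since $\cos\theta>0$, the Lax--Milgram lemma gives $\|K_s(B)\|\leq1/c$ for all $s$. By a Neumann series, $B\mapsto(K_s(B))_{s\geq0}$ is holomorphic from $\mathcal B$ to the Banach space $\mathcal C$ of bounded continuous functions $[0,\infty)\to\LL(X)$.

Let $\kappa$ be real and $\Lambda=\Lambda(\e^\kappa)$. By \eqref{eq:ND}, $(B_\kappa+s\gamma^*\gamma)B_\kappa^{-1}\gamma^*=\gamma^*(I+s\Lambda)$, and thus
\begin{equation}\label{eq:robin}
G_s(B_\kappa)=\Lambda(I+s\Lambda)^{-1},\qquad\big\|\e^{\kappa/2}\nabla K_s(B_\kappa)\gamma^*f\big\|_{L^2(\Omega)}^2=\langle\Lambda(I+s\Lambda)^{-2}f,f\rangle.
\end{equation}
Expanding $f$ in the eigenfunctions of $\Lambda$, we obtain for $|r|<\frac12$ that
\begin{equation}\label{eq:square}
\int_0^\infty s^{2r}\big\|\e^{\kappa/2}\nabla K_s(B_\kappa)\gamma^*f\big\|_{L^2(\Omega)}^2\dd s=b_r\|\Lambda^{-r}f\|^2,\qquad b_r:=\int_0^\infty\frac{s^{2r}}{(1+s)^2}\dd s.
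\end{equation}
Here $b_r=b_{-r}<\infty$ and $b_0=1$.

\begin{lemma}\label{lem:Phi}
The formula
\[
\langle\Phi(B)f,g\rangle:=\int_0^\infty\big\langle(G_s(B)-G_s(I))f,g\big\rangle\dd s,\qquad f,g\in L^2_\diamond,
\]
defines a holomorphic map $\Phi\colon\mathcal B\to\LL(H^r_\diamond)$ for every $|r|<\frac12$. For real $\kappa$, the self-adjoint operators $L(\kappa)$ and $L(0)+\Phi(B_\kappa)$ coincide.
\end{lemma}

\begin{proof}
Put $W_s:=K_s(I)\gamma^*$. Two applications of the resolvent identity give
\[
G_s(B)-G_s(I)=-W_s^*M_s(B)W_s,\qquad M_s(B):=(B-I)-(B-I)K_s(B)(B-I),
\]
and $B\mapsto M(B)$ is holomorphic with values in $\mathcal C$. For any $M\in\mathcal C$, the Cauchy--Schwarz inequality and \eqref{eq:square} with $\kappa=0$ yield
\[
\int_0^\infty\big|(M_ss^rW_sf,s^{-r}W_sg)_X\big|\dd s\leq b_r\|M\|_{\mathcal C}\|f\|_r\|g\|_{-r}.
\]
Hence $\Phi$ is the composition of a holomorphic map with a bounded linear map $\mathcal C\to\LL(H^r_\diamond)$.

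For real $\kappa$, the operator $\Phi(B_\kappa)$ is self-adjoint, and \eqref{eq:robin} gives
\[
\int_0^n\big(G_s(B_\kappa)-G_s(I)\big)\dd s=\log\big(\Lambda(\e^\kappa)+n^{-1}I\big)-\log\big(\Lambda(1)+n^{-1}I\big).
\]
Applied to $f\in H^{1/2}_\diamond$, the right-hand side tends to $L(\kappa)f-L(0)f$ by dominated convergence in the two eigenfunction expansions. The claim follows because $H^{1/2}_\diamond$ is a core for both $L(\kappa)$ and $L(0)$.
\end{proof}

Consider the convex open set
\[
\mathcal T_0:=\big\{\kappa\in L^\infty_\C(\Omega)\ \big|\ \|\im\kappa-\theta\|_\infty<\pi/2\text{ for some }\theta\in(-\pi/2,\pi/2)\big\}.
\]
For $\kappa\in\mathcal T_0$ we have $B_\kappa\in\mathcal B$, and we set $\Lt(\kappa):=\Phi(B_\kappa)$. The identity
\begin{equation}\label{eq:scale}
\Lt(\kappa+c)=\Lt(\kappa)-cI
\end{equation}
holds for real $\kappa$ and $c\in\R$, since $\Lambda(\e^{\kappa+c})=\e^{-c}\Lambda(\e^\kappa)$. By the identity theorem, it holds on the convex open set of all $(\kappa,c)\in L_\C^\infty(\Omega)\times\C$ with $\kappa,\kappa+c\in\mathcal T_0$. Consequently, \eqref{eq:scale} defines a holomorphic extension of $\Lt$ to $\mathcal T_0+\C=\mathcal T$.

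\subsection{The endpoint spaces}

The integral $b_r$ diverges for $r=\pm\frac12$. We get around this by showing that conjugating $\Lt(\kappa)$ with a small power of $S$ amounts to a small perturbation of $B_\kappa$ within $\mathcal B$.

\begin{proposition}\label{prop:endpoint}
Every $\kappa_0\in\mathcal T_0$ has a neighborhood on which $\Lt$ is holomorphic with values in $\LL(H^r_\diamond)$ for all $|r|<\frac12+\delta_0$, where $\delta_0=\delta_0(\Omega,\kappa_0)>0$.
\end{proposition}

\begin{proof}
Let $\rho(x):=\dist(x,\partial\Omega)$, and let $\mathcal E\colon H^{1/2}_\diamond\to X$ be the right inverse of $\gamma$ from Lemma~\ref{lem:ext}. Each $u\in X$ decomposes boundedly and uniquely as $u=w+\mathcal Eh$, with $w\in H^1_0(\Omega)$ and $h=\gamma u$. Define
\[
U_\tau u:=\rho^{\ii\tau}w+\mathcal ES^{-\ii\tau}h,\qquad T_zu:=\nabla w+z\,\frac w\rho\,\nabla\rho+\rho^{-z}\nabla\mathcal ES^{-z}h
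\]
for $\tau\in\R$ and complex $|z|<\frac14$. Recall Hardy's inequality $\|w/\rho\|_{L^2(\Omega)}\leq C\|\nabla w\|_{L^2(\Omega)}$ on $H^1_0(\Omega)$ \cite[Theorem~1.4.4.4]{Grisvard85}. It shows that multiplication by $\rho^{\ii\tau}$ is bounded on $H^1_0(\Omega)$, so $U_\tau$ is an isomorphism of $X$ with inverse $U_{-\tau}$. Together with Lemma~\ref{lem:ext}, it also shows that $z\mapsto T_z\in\LL(X,L^2(\Omega)^d)$ is holomorphic. By construction,
\begin{equation}\label{eq:intertwine}
T_0=\nabla,\qquad\nabla U_\tau=\rho^{\ii\tau}T_{\ii\tau},\qquad\gamma U_\tau=S^{-\ii\tau}\gamma.
\end{equation}

The operator $B_{\kappa,z}:=T_{-\overline z}^*\,\e^\kappa\,T_z$ is holomorphic in $(\kappa,z)$, and $B_{\kappa,0}=B_\kappa$. As $\mathcal B$ is open, there are a neighborhood $\mathcal O\subset\mathcal T_0$ of $\kappa_0$ and $\delta_0\in(0,\frac14)$ such that $B_{\kappa,z},B_{0,z}\in\mathcal B$ for $\kappa\in\mathcal O$ and $|z|<\delta_0$. On this set,
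\[
\Psi(\kappa,z):=\Phi(B_{\kappa,z})-\Phi(B_{0,z})
\]
is holomorphic with values in $\LL(H^r_\diamond)$ for every $|r|<\frac12$.

For real $|\tau|<\delta_0$, the identities \eqref{eq:intertwine} and the unitarity of $S^{\ii\tau}$ give
\[
B_{\kappa,\ii\tau}+s\gamma^*\gamma=U_\tau^*(B_\kappa+s\gamma^*\gamma)U_\tau,\qquad\text{hence}\qquad G_s(B_{\kappa,\ii\tau})=S^{\ii\tau}G_s(B_\kappa)S^{-\ii\tau}.
\]
Subtracting the same identity for $\kappa=0$ and integrating in $s$, we get $\Psi(\kappa,\ii\tau)=S^{\ii\tau}\Lt(\kappa)S^{-\ii\tau}$. If $f$ and $g$ are finite linear combinations of eigenfunctions of $S$, then
\[
\langle\Psi(\kappa,z)f,g\rangle=\langle\Lt(\kappa)S^{-z}f,S^{\overline z}g\rangle,\qquad|z|<\delta_0,
\]
since both sides are holomorphic in $z$ and agree for imaginary $z$. For real $|\delta|<\delta_0$, this means that $\Lt(\kappa)=S^{-\delta}\Psi(\kappa,\delta)S^\delta$. The operator $S^\delta$ maps $H^{r+\delta}_\diamond$ isometrically onto $H^r_\diamond$, so $\Lt$ is holomorphic from $\mathcal O$ to $\LL(H^{r+\delta}_\diamond)$ whenever $|r|<\frac12$ and $|\delta|<\delta_0$.
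\end{proof}

\subsection{Formulas for the derivatives}

In this subsection $\kappa$ and all directions are real. Let $\mathcal K:=L^2(\R_+;L^2(\Omega)^d)$, on which $\eta\in L^\infty(\Omega)$ acts by multiplication in the space variable. Define $V=V(\kappa)\colon L^2_\diamond\to\mathcal K$ and $\Gamma=\Gamma(\kappa)\in\LL(\mathcal K)$ by
\[
(Vf)(s):=\e^{\kappa/2}\nabla K_s(B_\kappa)\gamma^*f,\qquad(\Gamma Y)(s):=\e^{\kappa/2}\nabla K_s(B_\kappa)\nabla^*\e^{\kappa/2}Y(s),
\]
and put $R:=I-2\Gamma$. By \eqref{eq:square}, $V$ is an isometry. Moreover, $0\leq K_s(B_\kappa)\leq B_\kappa^{-1}$, and $\e^{\kappa/2}\nabla B_\kappa^{-1}\nabla^*\e^{\kappa/2}$ is an orthogonal projection. Thus $0\leq\Gamma\leq I$, and $R$ is a self-adjoint contraction.

\begin{proposition}\label{prop:deriv}
The maps $V$ and $R$ are smooth in the operator norm, and
\begin{equation}\label{eq:DL}
DL(\kappa;\eta)=-V^*\eta V,\qquad DV(\kappa;\eta)=\tfrac12R\eta V,\qquad DR(\kappa;\eta)=\tfrac12(R\eta R-\eta).
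\end{equation}
In particular, $D^2L(\kappa;\eta,\xi)=-\frac12V^*(\eta R\xi+\xi R\eta)V$.
\end{proposition}

\begin{proof}
Smoothness follows from the holomorphy of $B\mapsto K(B)\in\mathcal C$, the identity
\[
K_s(B)\gamma^*=\big(I-K_s(B)(B-I)\big)W_s,
\]
and \eqref{eq:square} with $\kappa=0$. Integrating $G_s(B_{\kappa'})-G_s(B_\kappa)=-\gamma K_s(B_\kappa)(B_{\kappa'}-B_\kappa)K_s(B_{\kappa'})\gamma^*$ in $s$ gives
\[
\Lt(\kappa')-\Lt(\kappa)=-2\,V(\kappa)^*\sinh\Big(\frac{\kappa'-\kappa}2\Big)V(\kappa'),
\]
which proves the first formula. The derivative of $K_s=K_s(B_\kappa)$ in the direction $\eta$ is $-K_s\nabla^*\eta\e^\kappa\nabla K_s$. By the product rule,
\[
DV(\kappa;\eta)=\tfrac12\eta V-\Gamma\eta V,\qquad D\Gamma(\kappa;\eta)=\tfrac12(\eta\Gamma+\Gamma\eta)-\Gamma\eta\Gamma.
\]
Substituting $\Gamma=\frac12(I-R)$ yields the other two formulas in \eqref{eq:DL}.
\end{proof}

\section{Behavior along lines}\label{sec:lines}

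Let $\Sigma:=\{t\in\C\mid|\im t|<\pi/2\}$, and let $\mathcal F$ be the class of holomorphic functions $F\colon\Sigma\to\C$ with
\[
F(0)=0\qquad\text{and}\qquad|\im F(t)|\leq|\im t|\quad\text{for all }t\in\Sigma.
\]
We show that the quadratic forms of $L$ along lines belong to $\mathcal F$, and that they approximate every member of $\mathcal F$.

\subsection{The constraint}

\begin{proposition}\label{prop:profile}
If $\kappa,\eta\in L^\infty(\Omega)$, $\|\eta\|_\infty\leq1$ and $\|f\|=1$, then the function
\begin{equation}\label{eq:profile}
F(t):=-\big\langle(\Lt(\kappa+t\eta)-\Lt(\kappa))f,f\big\rangle
\end{equation}
belongs to $\mathcal F$.
\end{proposition}

\begin{proof}
The function $F$ is holomorphic on $\Sigma$ and real on $\R$, and $F(0)=0$. Suppose $\zeta\in L^\infty_\C(\Omega)$ satisfies $0\leq\im\zeta\leq y$ for some $y<\pi$. Then $\zeta\in\mathcal T_0$, and $u:=K_s(B_\zeta)\gamma^*f$ satisfies
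\[
\langle f,G_s(B_\zeta)f\rangle=(\gamma^*f,u)_X=\int_\Omega\e^\zeta|\nabla u|^2\dd x+s\|\gamma u\|^2.
\]
The imaginary part of this number is nonnegative. Since $G_s(I)$ is self-adjoint, it follows that $\im\langle\Lt(\zeta)f,f\rangle\leq0$. In the same way, $\im\langle\Lt(\zeta)f,f\rangle\geq0$ if $-y\leq\im\zeta\leq0$.

For $0\leq\im t<\pi/2$, apply these inequalities to $\zeta=\kappa+t(\eta+1)$ and $\zeta=\kappa+t(\eta-1)$, respectively. In view of \eqref{eq:scale}, they become $\im(F(t)+t)\geq0$ and $\im(F(t)-t)\leq0$. The lower half of $\Sigma$ follows by reflection.
\end{proof}

\subsection{Laminates}

We use two closed subspaces of $L^2(\Omega)^d$, namely $\mathcal G:=\nabla H^1_0(\Omega)$ and $\mathcal J:=(\nabla H^1(\Omega))^\perp$. Adding an element of $\mathcal G$ to a gradient does not change the boundary voltage. Adding an element of $\mathcal J$ to a current changes neither its divergence nor its boundary flux.

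\begin{lemma}\label{lem:lam}
Let $\mathcal N$ be $\mathcal G$ or $\mathcal J$, let $Y\in L^2(\Omega)^d$ be real, and let $p_1,\dots,p_N\geq0$ have sum one. There are measurable partitions $\Omega=\Omega^n_1\cup\dots\cup\Omega^n_N$, $n\in\N$, such that for every $j$,
\[
\one_{\Omega^n_j}\to p_j\ \text{ weak-$*$ in }L^\infty(\Omega)\qquad\text{and}\qquad\dist\big((\one_{\Omega_j^n}-p_j)Y,\mathcal N\big)\to0.
\]
\end{lemma}

\begin{proof}
Changing $Y$ by $\varepsilon$ in $L^2(\Omega)^d$ changes the distances by at most $\varepsilon$, and the weak-$*$ topology is metrizable on bounded sets. By density and a diagonal argument, we may therefore assume that $Y=\sum_Q\chi_Qe_Q$. Here the sum is over finitely many disjoint open cubes $Q\subset\Omega$, each $\chi_Q\in C_c^\infty(Q)$ is real, and each $e_Q\in\R^d$ is a unit vector.

If $\mathcal N=\mathcal G$, put $\nu_Q:=e_Q$. If $\mathcal N=\mathcal J$, let $\nu_Q$ be a unit vector orthogonal to $e_Q$, which exists as $d\geq2$. Split $[0,1)$ into intervals $I_j$ of lengths $p_j$. Assign $x\in Q$ to $\Omega^n_j$ if the fractional part of $nx\cdot\nu_Q$ lies in $I_j$, and treat the rest of $\Omega$ likewise with an arbitrary fixed unit vector. The weak-$*$ convergence is then clear.

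Let $m_j$ be a primitive of the periodic extension of $\one_{I_j}-p_j$; it is bounded. The function $\psi(x):=n^{-1}\chi_Q(x)m_j(nx\cdot\nu_Q)$ belongs to $H^1_0(\Omega)$, and
\[
\nabla\psi=(\one_{\Omega^n_j}-p_j)\chi_Q\nu_Q+O(n^{-1})
\]
uniformly. Summing over $Q$ settles the case $\mathcal N=\mathcal G$. In the other case, the field
\[
(\nu_Q\cdot\nabla\psi)e_Q-(e_Q\cdot\nabla\psi)\nu_Q=(\one_{\Omega^n_j}-p_j)\chi_Qe_Q+O(n^{-1})
\]
is divergence-free and compactly supported in $\Omega$, so it lies in $\mathcal J$.
\end{proof}

\begin{proposition}\label{prop:realize}
Let $\kappa\in L^\infty(\Omega)$, let $\phi$ be a real normalized eigenfunction of $\Lambda(\e^\kappa)$, and let $F\in\mathcal F$. There are measurable functions $\eta_n\colon\Omega\to\{-1,1\}$ such that
\begin{equation}\label{eq:realize}
\big\|\big(L(\kappa+t\eta_n)-L(\kappa)\big)\phi+F(t)\phi\big\|\to0
\end{equation}
locally uniformly for $t\in\R$. If $F=\pm\log\cosh$, one can also arrange that $\eta_n\to0$ weak-$*$.
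\end{proposition}

\begin{proof}
Write $\e^F$ in the form \eqref{eq:means} of Lemma~\ref{lem:F}, with a probability measure $\mu$ on $[0,1]$. Approximating $\mu$ weakly by finitely supported probability measures approximates $F$ locally uniformly on $\R$. By a diagonal argument, we may assume that
\[
g(t):=\e^{F(t)}=\sum_{j=1}^Np_jh_j(t),\qquad h_j(t):=\frac1{\theta_j\e^{-t}+(1-\theta_j)\e^t},
\]
where $\theta_j\in[0,1]$ and the weights $p_j\geq0$ have sum one. Let $\lambda$ be the eigenvalue of $\phi$, and put $u:=B_\kappa^{-1}\gamma^*\phi$ and $J:=\e^\kappa\nabla u$. These are real, and they satisfy $\gamma u=\lambda\phi$ and $\nabla^*J=\gamma^*\phi$.

Fix $\varepsilon>0$. By Lemma~\ref{lem:lam}, we can choose first a partition $(\Omega_j)_{j=1}^N$ of $\Omega$ and then sets $A_j\subset\Omega$ such that
\begin{equation}\label{eq:choice}
\dist\big((\one_{\Omega_j}-p_j)J,\mathcal J\big)<\varepsilon,\qquad\dist\big((\one_{A_j}-\theta_j)\one_{\Omega_j}\nabla u,\mathcal G\big)<\varepsilon.
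\end{equation}
Let $\eta:=1$ on $\bigcup_j(\Omega_j\cap A_j)$ and $\eta:=-1$ elsewhere. Note that $\eta$ does not depend on $t$.

Now let $|t|\leq t_0$. The constants in $O(\varepsilon)$ below depend on $t_0$, $N$, $\kappa$ and $\lambda$, but not on $t$ or on the chosen sets. With $h:=\sum_jh_j(t)\one_{\Omega_j}$, direct computation gives
\begin{align*}
hJ-g(t)J&=\sum_jh_j(t)(\one_{\Omega_j}-p_j)J,\\
h\e^{-t\eta}\nabla u-\nabla u&=(\e^{-t}-\e^t)\sum_jh_j(t)(\one_{A_j}-\theta_j)\one_{\Omega_j}\nabla u.
\end{align*}
By \eqref{eq:choice}, there are $w\in H^1_0(\Omega)$ and $Z\in\mathcal J$ such that, in $L^2(\Omega)^d$,
\[
\e^{\kappa+t\eta}\nabla(u+w)=hJ+O(\varepsilon)=g(t)J+Z+O(\varepsilon).
\]
Applying $\nabla^*$, which annihilates $Z$, we get $B_{\kappa+t\eta}(u+w)=g(t)\gamma^*\phi+O(\varepsilon)$ in $X$. We invert $B_{\kappa+t\eta}$ and take traces. With $\Lambda':=\Lambda(\e^{\kappa+t\eta})$ and $\lambda':=\lambda/g(t)$, the result is
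\[
\|\Lambda'\phi-\lambda'\phi\|_{1/2}=O(\varepsilon).
\]
The inequality $|\log x-\log y|\leq|x-y|/\sqrt{xy}$, the spectral theorem and \eqref{eq:dirichlet} now yield
\[
\|(\log\Lambda')\phi-(\log\lambda')\phi\|\leq(\lambda')^{-1/2}\big\|(\Lambda')^{-1/2}(\Lambda'-\lambda')\phi\big\|=O(\varepsilon).
\]
Since $L(\kappa)\phi=(\log\lambda)\phi$ and $\log\lambda'=\log\lambda-F(t)$, letting $\varepsilon\to0$ proves \eqref{eq:realize}.

For $F=\log\cosh$, take $N=2$, $p_1=p_2=\frac12$, $\theta_1=1$, $\theta_2=0$, $A_1=\Omega$ and $A_2=\emptyset$; then $\eta=\one_{\Omega_1}-\one_{\Omega_2}$. For $F=-\log\cosh$, take $N=1$ and $\theta_1=\frac12$; then $\eta=2\one_{A_1}-1$. In both cases, the sequences provided by Lemma~\ref{lem:lam} give $\eta_n\to0$ weak-$*$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:holo}]
Part (i) follows from Proposition~\ref{prop:endpoint} and \eqref{eq:scale}. In part (ii) it suffices to treat $r>\frac12$, by self-adjointness and duality. Put $\alpha:=(2r-1)/(4r+2)\in(0,\frac16]$.

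We claim that if $\kappa$ is real and $\Lt(\kappa)\in\LL(H^r_\diamond)$, then
\begin{equation}\label{eq:gain}
\Lambda(\e^\kappa)L^2_\diamond\subset H^{1/2+\alpha}_\diamond.
\end{equation}
The operator $L(0)$ is self-adjoint and bounded above, and $\Lt(\kappa)$ is bounded and self-adjoint. Trotter's product formula \cite[Theorem~VIII.31]{Reed80} thus gives
\[
\Lambda(\e^\kappa)f=\exp\big(L(0)+\Lt(\kappa)\big)f=\lim_{n\to\infty}\big(S^{-1/n}\e^{\Lt(\kappa)/n}\big)^nf\qquad\text{in }L^2_\diamond.
\]
The norms of these products in $\LL(H^r_\diamond)$ are at most $\|S^{-1}\|\exp\|\Lt(\kappa)\|_{\LL(H^r_\diamond)}$. Hence $\Lambda(\e^\kappa)\in\LL(H^r_\diamond)$ by weak compactness. Interpolating with $\Lambda(\e^\kappa)\in\LL(H^{-1/2}_\diamond,H^{1/2}_\diamond)$, with weight $1/(2r+1)$ on the former bound, proves \eqref{eq:gain}.

It remains to violate \eqref{eq:gain}. Write $(x_1,x_d)=(\varrho\cos\vartheta,\varrho\sin\vartheta)$ with $0<\vartheta<\pi$. Let $\sigma=\e^\kappa$ equal $1$ for $\pi/4<\vartheta<3\pi/4$ and $\cot^2(\alpha\pi/4)$ elsewhere. Following \cite{Kellogg74}, set $u:=\varrho^\alpha\Theta(\vartheta)$, where
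\[
\Theta(\vartheta):=\begin{cases}\cos(\alpha\vartheta),&0\leq\vartheta\leq\pi/4,\\
\cot(\alpha\pi/4)\sin\big(\alpha(\pi/2-\vartheta)\big),&\pi/4\leq\vartheta\leq3\pi/4,\\
-\cos\big(\alpha(\pi-\vartheta)\big),&3\pi/4\leq\vartheta\leq\pi.\end{cases}
\]
The function $u$ is harmonic in each sector, both $\Theta$ and $\sigma\Theta'$ are continuous, and $\Theta'(0)=\Theta'(\pi)=0$. Since $|\nabla u|\leq C\varrho^{\alpha-1}$, we have $u\in H^1(\Omega)$, and the flux through the cylinder $\varrho=\varepsilon$ is $O(\varepsilon^\alpha)$ in absolute value. Thus $u$ is a weak solution of the conductivity equation.

Its boundary current $f$ vanishes on the faces $x_d=0$ and $x_j=\pm1$, $1<j<d$. It is bounded on the other faces, where $\varrho\geq1$. By oddness in $x_1$, both $f$ and $\gamma u$ are mean-free, so $f\in L^2_\diamond$ and $\gamma u=\Lambda(\sigma)f$. On the face $x_d=0$, however, $\gamma u=\sgn(x_1)|x_1|^\alpha$. This function is not in $H^{1/2+\alpha}$ near $x_1=0$, because all dyadic scales contribute the same positive amount to its one-dimensional Slobodeckij seminorm.
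\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Put $k(x):=\ell[t\mapsto\tanh(t-x)]$, which decays exponentially since $\ell$ annihilates constants. If $F\in\mathcal F$ is represented by $\beta$ as in Lemma~\ref{lem:F}, then $\ell[F]=\frac12\int_\R\beta k\dd x$. Therefore
\begin{equation}\label{eq:maxF}
\max_{F\in\mathcal F}|\ell[F]|=\frac12\int_\R|k(x)|\dd x,
\end{equation}
and the maximum is attained for $\beta=\sgn k$.

The operator on the left-hand side of \eqref{eq:exact} is self-adjoint, and its quadratic form at a unit vector $f$ is $-\ell[F]$, with $F$ given by \eqref{eq:profile}. Proposition~\ref{prop:profile} and \eqref{eq:maxF} thus give the upper bound.

Conversely, let $F$ attain the maximum in \eqref{eq:maxF}, and take $\phi$ and $\eta_n$ from Proposition~\ref{prop:realize}. The functions $F_n$ defined by \eqref{eq:profile} with $f=\phi$ and $\eta=\eta_n$ belong to $\mathcal F$ and converge to $F$ on $\R$. As $\mathcal F$ is locally bounded, Vitali's theorem shows that they converge locally uniformly in $\Sigma$, together with all derivatives. Hence $\ell[F_n]\to\ell[F]$.
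\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
The choices $\ell[F]=F(a)-F(0)$ and $\ell[F]=F^{(k)}(0)$ give \eqref{eq:lip} and \eqref{eq:ck}. For $\ell[F]=F(a)-F(0)-aF'(0)$, the right-hand side of \eqref{eq:exact} is $\frac12\int_\R|H'(y)|\dd y$, where
\[
H(y):=\log\frac{\cosh(y+a)}{\cosh y}-a\tanh y=\log(\cosh a+m\sinh a)-am,\qquad m=\tanh y.
\]
The last expression is concave in $m$ and vanishes at $m=\pm1$, so $\frac12\int_\R|H'|\dd y=\max H$. The maximum is attained at $m=a^{-1}-\coth a$ and equals $\omega(a)$. Finally, $\omega(a)\leq a^2/2$ by Taylor's theorem and $c_2=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
The lower bound is contained in \eqref{eq:ck}. By \eqref{eq:DL} and induction, $D^kL(\kappa;\eta_1,\dots,\eta_k)$ is a linear combination of terms $V^*wV$, where $w$ is a product containing each $\eta_j$ once and some number $m$ of factors $R$. Each such term has norm at most $\prod_j\|\eta_j\|_\infty$. Without collecting terms, let $P_k(x)$ be the sum of $|\text{coefficient}|\cdot x^m$ over all of them.

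Differentiating $V^*$ or $V$ adds one factor $R$, with coefficient $\frac12$. Differentiating a factor $R$ either doubles it or removes it, with coefficients $\pm\frac12$. Hence
\[
P_1=1,\qquad P_{k+1}(x)=xP_k(x)+\tfrac12(1+x^2)P_k'(x).
\]
The function $y(t):=\sec t+\tan t$ satisfies $y'=\frac12(1+y^2)$ and $y''=yy'$, so $y^{(k)}=y'P_k(y)$ by induction. Since $y(0)=y'(0)=1$, we conclude that $\|D^kL(\kappa)\|\leq P_k(1)=E_k$. The Lipschitz bound for $DL$ follows by integration along a segment.

If $\|\eta\|_\infty\leq a<\pi/2$, then $t\mapsto\Lt(\kappa+t\eta)$ is holomorphic in a disk of radius greater than one, and its Taylor series at $t=1$ is dominated by the convergent series $\sum_kE_ka^k/k!$. On the other hand, $\log\cosh\in\mathcal F$, so \eqref{eq:maxF} gives $c_k\geq|(\log\cosh)^{(k)}(0)|$. The Taylor series of $\log\cosh$ has radius of convergence $\pi/2$. Thus $c_ka^k/k!$ is unbounded for $a>\pi/2$, which rules out uniform convergence by \eqref{eq:ck}.
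\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
Let $\eta_n^\pm$ be the weak-$*$ null sequences that Proposition~\ref{prop:realize} provides for $F=\pm\log\cosh$. As they only take the values $\pm1$,
\[
q\circ(\kappa+a\eta_n^\pm)=\frac{1+\eta_n^\pm}2\,q\circ(\kappa+a)+\frac{1-\eta_n^\pm}2\,q\circ(\kappa-a).
\]
These two sequences have the same weak-$*$ limit, so the corresponding values of $\mathcal M$ have a common limit. By \eqref{eq:realize}, the limits of $\langle L(\kappa+a\eta_n^\pm)\phi,\phi\rangle$ differ by $2\log\cosh a$. At least one of them is at distance at least $\log\cosh a$ from the common limit.
\end{proof}

\section{Concluding remarks}

The upper bounds in Theorems~\ref{thm:exact} and~\ref{thm:multi} use nothing about $\gamma$ except that it is compact and has dense range. Replacing $\gamma$ by $P\gamma$, where $P$ is an orthogonal projection on $L^2_\diamond$, shows that they also hold for $\log(P\Lambda(\e^\kappa)P)$ on the range of $P$. This covers partial boundary data and the finite-dimensional approximations of the continuum model in \cite{Hyvonen18}.

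Some questions remain. For $k\geq3$ we have found the exact norm of $D^kL(\kappa)$ on the diagonal, which is what enters Taylor's formula, but the full multilinear norm is only located in $[c_k,E_k]$. Theorem~\ref{thm:holo}(ii) is proved for one domain in each dimension. Finally, our results describe the worst case, which is approached by finely layered perturbations. They do not quantify the average errors over random conductivities studied in \cite{Hyvonen18}.

\appendix

\section{Two representations of the class \texorpdfstring{$\mathcal F$}{F}}

The following lemma transfers two classical representations of Herglotz functions to the strip.

\begin{lemma}\label{lem:F}
The class $\mathcal F$ consists exactly of the functions
\begin{equation}\label{eq:beta}
F(t)=\frac12\int_\R\beta(x)\big(\tanh(t-x)+\tanh x\big)\dd x,\qquad\beta\colon\R\to[-1,1]\text{ measurable}.
\end{equation}
In particular, $\mathcal F$ is locally bounded in $\Sigma$ and contains $\pm\log\cosh$. Moreover, for each $F\in\mathcal F$ there is a probability measure $\mu$ on $[0,1]$ such that
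\begin{equation}\label{eq:means}
\e^{F(t)}=\int_{[0,1]}\frac{{\rm d}\mu(\theta)}{\theta\e^{-t}+(1-\theta)\e^t},\qquad t\in\R.
\end{equation}
\end{lemma}

\begin{proof}
For $|y|<\pi/2$, the function
\[
x\mapsto\im\tanh(x+\ii y)=\frac{\sin2y}{\cosh2x+\cos2y}
\]
has the sign of $y$ and integral $2y$. Hence \eqref{eq:beta} defines an element of $\mathcal F$. The choice $\beta=\pm\sgn$ gives $F'=\pm\tanh$.

Conversely, let $F\in\mathcal F$. In the strip $0<y<\pi/2$, the harmonic function $\im F$ is bounded by $\pi/2$, and it vanishes on the lower edge. It is therefore the Poisson integral of its boundary values $\frac\pi2\beta$ on the upper edge, where $|\beta|\leq1$. The Poisson kernel of that edge is $\pi^{-1}\im\tanh(x+\ii y)$; see, e.g., \cite{Widder61}. The two sides of \eqref{eq:beta} thus have the same imaginary part in this strip, and both vanish at $t=0$. So they coincide.

For \eqref{eq:means}, put $z=\e^{2t}$ and $m(z):=\e^{F(t)+t}$. The function $m$ is holomorphic in $\C\setminus(-\infty,0]$ and positive on $(0,\infty)$. It maps the upper half-plane into its closure, because $0\leq\im(F(t)+t)\leq2\im t<\pi$ there. By \cite[Theorem~6.2]{Schilling12}, such a function has the form
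\[
m(z)=m_0+m_1z+\int_{(0,\infty)}\frac z{z+x}\dd\nu(x),
\]
with $m_0,m_1\geq0$ and a positive measure $\nu$. Substituting $x=\theta/(1-\theta)$, and turning $m_0$ and $m_1$ into point masses at $\theta=0$ and $\theta=1$, we get $m(z)=\int_{[0,1]}z(\theta+(1-\theta)z)^{-1}\dd\mu(\theta)$ for a positive measure $\mu$. Its total mass is $m(1)=1$, and multiplication by $\e^{-t}$ gives \eqref{eq:means}.
\end{proof}

\section{A weighted estimate for an extension operator}

The operator below is a standard extension by averaging. We include the estimate in the form needed for Proposition~\ref{prop:endpoint}. Recall that $\rho(x)=\dist(x,\partial\Omega)$.

\begin{lemma}\label{lem:ext}
There is $\mathcal E\in\LL(H^{1/2}_\diamond,X)$ with $\gamma\mathcal E=I$ such that $z\mapsto\rho^{-z}\nabla\mathcal ES^{-z}$ defines a holomorphic map from the strip $|\re z|<\frac14$ to $\LL(H^{1/2}_\diamond,L^2(\Omega)^d)$.
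\end{lemma}

\begin{proof}
Let $\chi$ be a Lipschitz function with values in $[0,1]$ that equals $1$ on $[0,2]$ and $0$ on $[3,\infty)$. For $h\in L^2(\partial\Omega)$ and $x\in\Omega$, define
\[
\mathcal Eh(x):=\int_{\partial\Omega}p(x,y)h(y)\dd y,\qquad p(x,y):=\frac{\chi(|x-y|/\rho(x))}{\int_{\partial\Omega}\chi(|x-y'|/\rho(x))\dd y'},
\]
where the integrals are taken with respect to surface measure. As $\partial\Omega$ is Lipschitz, the denominator and the measure of $\Delta_x:=\{y\in\partial\Omega\mid|x-y|\leq3\rho(x)\}$ are both comparable to $\rho(x)^{d-1}$. Hence $\nabla_xp(x,\cdot)$ is bounded by $C\rho(x)^{-d}$, is supported in $\Delta_x$, and has integral zero. Subtracting the mean of $h$ over $\Delta_x$ and using the Cauchy--Schwarz inequality, we get
\[
|\nabla\mathcal Eh(x)|^2\leq C\rho(x)^{-2d}\int_{\Delta_x}\int_{\Delta_x}|h(y)-h(y')|^2\dd y\dd y'.
\]
If $y,y'\in\Delta_x$, then $\rho(x)\geq|x-y|/3$ and $|x-y|\geq\rho(x)\geq|y-y'|/6$. For each $\delta\in[-\frac14,\frac14]$, Fubini's theorem therefore gives
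\begin{equation}\label{eq:weighted}
\int_\Omega\rho^{-2\delta}|\nabla\mathcal Eh|^2\dd x\leq C\int_{\partial\Omega}\int_{\partial\Omega}\frac{|h(y)-h(y')|^2}{|y-y'|^{d+2\delta}}\dd y\dd y'\leq C_\delta\|h\|_{1/2+\delta}^2,\qquad h\in H^{1/2+\delta}_\diamond,
\end{equation}
because the double integral is the squared Slobodeckij seminorm of $H^{1/2+\delta}(\partial\Omega)$. If $h$ is Lipschitz, then $\mathcal Eh$ extends continuously to $\overline\Omega$ with boundary values $h$. By density, \eqref{eq:weighted} with $\delta=0$ shows that $\mathcal E\in\LL(H^{1/2}_\diamond,X)$ and $\gamma\mathcal E=I$.

Let $h$ be a finite linear combination of eigenfunctions of $S$, and let $Y\in L^2(\Omega)^d$ have compact support in $\Omega$. The function
\[
z\mapsto\int_\Omega\rho^{-z}\nabla\mathcal ES^{-z}h\cdot\overline Y\dd x
\]
is entire and bounded in the strip $|\re z|\leq\frac14$. Since $\|S^{-z}h\|_{1/2+\re z}=\|h\|_{1/2}$, the estimate \eqref{eq:weighted} bounds it by $C\|h\|_{1/2}\|Y\|_{L^2(\Omega)}$ on the two edges, and the three lines theorem gives the same bound inside. By density, the operator family is uniformly bounded and weakly holomorphic. It is therefore holomorphic in the operator norm.
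\end{proof}

\end{document}
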